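\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{An Asymptotically Free Large $N_c$ Limit\\ Of The Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large $N_c$ counting rules survive electroweak interactions if $e^2N_c$ and $g_2^2N_c$ are kept fixed, as Chow and Yan showed. In their limit, however, both electroweak couplings have Landau poles at energies independent of $N_c$. We construct a large $N_c$ limit with no such cutoff. For every sufficiently large odd $N_c$ we embed the three generation standard model with $N_c$ colors in a renormalizable, anomaly free theory whose gauge, Yukawa and quartic 't~Hooft couplings all vanish at short distances, uniformly in $N_c$. The global minimum of the classical potential leaves only the quarks, the leptons, their gauge fields, one Higgs doublet and decoupled Yang--Mills fields light. The counting rules hold graph by graph in the full theory.
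\end{abstract}
\maketitle

Much of our qualitative understanding of hadrons rests on two counting rules. When $N_c\to\infty$ with $g_3^2N_c$ fixed, an amplitude with $k$ mesons is at most of order $N_c^{1-k/2}$, as 't~Hooft found \cite{tHooft}. Witten obtained the same bound for the coupling of $k$ mesons to a baryon \cite{Witten}. Since QCD is asymptotically free, this limit can be discussed at all energies.

Photons and weak bosons spoil the rules if their couplings are independent of $N_c$. Chow and Yan \cite{CY} restored them in two steps. Anomaly cancellation fixes the charges
\begin{equation}
(Q_u,Q_d,Q_\nu,Q_e)=\Big(\frac1{2N_c}+\frac12,\ \frac1{2N_c}-\frac12,\ 0,\ -1\Big)e ,
\label{charges}
\end{equation}
and the couplings are then scaled according to
\begin{equation}
e^2N_c\to\hbox{constant},\qquad g_2^2N_c\to\hbox{constant}.
\label{CYscaling}
\end{equation}
Shrock extended the analysis to include right-handed neutrinos \cite{Shrock96}.

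Unlike 't~Hooft's limit, this one cannot be followed to short distances. Write $t=\ln(\mu/\mu_0)$ and $16\pi^2\,dg^2/dt=-2bg^4$. With three generations and one Higgs doublet the one-loop coefficients are
\begin{equation}
b_2=\frac{37}6-N_c,\qquad b_Y=-N_c-\frac{19}6-\frac2{N_c}.
\label{SMb}
\end{equation}
Even SU(2)$_L$ loses asymptotic freedom when $N_c\ge7$. In the limit (\ref{CYscaling}), each electroweak coupling has a Landau pole at $\mu_0\exp[8\pi^2/N_cg^2(\mu_0)]$, and raising $N_c$ does not move it away.

The familiar remedies do not carry over. The usual SU(5) and SO(10) unifications have no counterparts for $N_c>3$ \cite{CY,Shrock96,Shrock02,Shrock07}. The Pati--Salam group \cite{PS} does generalize to SU($N_c+1)\times$SU(2)$\times$SU(2), but its SU(2) factors suffer from the problem in Eq.~(\ref{SMb}). Extensions of the standard model in which all couplings are asymptotically free have been found for three colors \cite{GISS,HRZ,PSV}. Such behavior is also known at large $N$ in theories with a single gauge factor \cite{CEL,BIS,CSW}, but these do not reduce to the standard model with $N_c$ colors. We know of no earlier ultraviolet completion of the limit (\ref{CYscaling}).\footnote{Several ingredients below are borrowed. Choosing a small gauge beta function to control quartic couplings goes back to Refs.~\cite{GW,CEL}. One of our sectors is the scalar QCD of Ref.~\cite{BIS}, and the other two are variants of the gauge--Yukawa model of Ref.~\cite{LS}. Weakly gauged flavor symmetries of such a model were used in Ref.~\cite{AS} to seek an asymptotically safe standard model with three colors. Symplectic electroweak groups, and their breaking by a bifundamental scalar, appear in Ref.~\cite{CLLL}.}

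In this paper we construct one. For every sufficiently large odd $N_c$ we give a renormalizable, anomaly free theory with the following properties.
\begin{enumerate}
\item[(i)] Every gauge, Yukawa and quartic coupling $\lambda$, in 't~Hooft's normalization, has a limit as $N_c\to\infty$ and obeys
\begin{equation}
|\lambda(\mu)|\le\frac{Ca_0}{1+\eta a_0\ln(\mu/\mu_0)}\qquad\hbox{for all }\mu\ge\mu_0 .
\label{main}
\end{equation}
The positive constants $C,\eta,a_0$ are independent of $N_c$, and $a_0$ can be as small as we please.
\item[(ii)] The classical potential has a global minimum which is unique up to gauge transformations. The light fields there are those of the three generation standard model with the charges (\ref{charges}), right-handed neutrinos and one Higgs doublet, together with pure Yang--Mills fields under which all of these are neutral. All other masses are bounded above and below independently of $N_c$. The conditions (\ref{CYscaling}) hold with nonzero constants.
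\item[(iii)] The counting rules hold for every graph of the full theory. An external lepton, photon, $W$, $Z$ or Higgs boson counts as a meson.
\end{enumerate}
Statement (i) refers to the renormalization group equations at any fixed loop order. We first define the theory and then derive the three statements in turn.

Let $n=N_c+1$ and let $M$ be even. The gauge group is
\begin{equation}
{\rm SU}(n)_C\times{\rm Sp}(M)_L\times{\rm Sp}(M)_R\times{\rm SU}(s)_S\times{\rm SU}(r)_F ,
\end{equation}
where Sp($M$) is the group of unitary $M\times M$ matrices preserving the standard real antisymmetric form $J$. The integers $M,s,r$ will all grow in proportion to $n$. The matter fields are as follows, with $j=1,2,3$.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
Field&Type&SU$(n)_C$&Sp$(M)_L$&Sp$(M)_R$&SU$(s)_S$&SU$(r)_F$\\ \hline
$\psi_j$&left-handed Weyl&$n$&$M$&1&1&1\\
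$\psi^c_j$&left-handed Weyl&$\bar n$&1&$M$&1&1\\
$\chi$&Dirac&1&1&$M$&$s$&1\\
$\omega$&Dirac&$n$&1&1&1&$r$\\
$\Phi$&real scalar&1&$M$&$M$&1&1\\
$H$&complex scalar&$n$&1&$M$&1&1\\
$\Sigma$&real scalar&1&1&$M\otimes M-1$&1&1
\end{tabular}
\end{center}
For an $M\times M$ matrix $A$ put $\tilde A=JA^TJ^{-1}$. The reality condition on $\Phi$ is $\tilde\Phi=\Phi^\dagger$. The field $H$ is an $n\times M$ matrix. The field $\Sigma$ is Hermitian and traceless, with irreducible parts $\Sigma_\pm=(\Sigma\pm\tilde\Sigma)/2$. With $|A|^2=\Tr A^\dagger A$, the scalar kinetic terms are $\frac12|D\Phi|^2+|DH|^2+\frac12|D\Sigma|^2$. Generators are normalized to $\Tr T^AT^B=\delta^{AB}/2$ in each defining representation.

We impose CP, acting on the scalars by complex conjugation, and the three generation numbers. The allowed non-gauge terms are then
\begin{equation}
-{\cal L}=\sum_j(y_j\psi_j\Phi\psi^c_j+{\rm h.c.})+\bar\chi(m_\chi+k_+\Sigma_++k_-\Sigma_-)\chi+m_\omega\bar\omega\omega+V ,
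\end{equation}
with real coefficients. The SU($n$), SU($s$) and SU($r$) representations are vectorlike, and Sp($M$) has no triangle anomaly. The two symplectic groups have $3n$ and $3n+2s$ Weyl fundamentals. Both numbers are even for odd $N_c$, so the global anomaly \cite{WittenSU2} cancels too.

We need all the quartic terms that gauge invariance allows. For $n>4$, contracting the SU($n$) and Sp$(M)_L$ indices shows that $H$ and $\Phi$ occur only through $H^\dagger H$ and $\Phi^\dagger\Phi$. The Sp$(M)_R$ invariants of matrices are products of traces of words in the matrices and their tildes \cite{Procesi}. Since $\Tr\Sigma=0$ and $\widetilde{\Phi^\dagger\Phi}=\Phi^\dagger\Phi$, every quartic invariant is a combination of $\Tr X_i^\dagger X_l$ and $\Tr X_i^\dagger\Tr X_l$, where
\begin{equation}
(X_1,\dots,X_7)=\big(\Sigma^2,\ \tilde\Sigma^2,\ \Sigma\tilde\Sigma,\ \tilde\Sigma\Sigma,\ H^\dagger H,\ \widetilde{H^\dagger H},\ \Phi^\dagger\Phi\big).
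\label{X}
\end{equation}
We write the quartic part of $V$ as
\begin{align}
\frac{V_4}{16\pi^2}={}&\frac{u_\Phi}M\Tr(\Phi^\dagger\Phi)^2+\frac{w_\Phi}{M^2}(\Tr\Phi^\dagger\Phi)^2+\frac{u_\Sigma}M\Tr\Sigma^4+\frac{w_\Sigma}{M^2}(\Tr\Sigma^2)^2\nonumber\\
&+\frac{u_H}n\Tr(H^\dagger H)^2+\frac{w_H}{nM}(\Tr H^\dagger H)^2+\cdots .
\label{V4}
\end{align}
The dots stand for the remaining independent single and double traces, whose couplings are normalized with $1/M$ and $1/M^2$ respectively. The other 't~Hooft couplings are
\begin{equation}
a_i=\frac{ng_i^2}{16\pi^2}\ \ (i=C,L,R,F),\quad a_S=\frac{sg_S^2}{16\pi^2},\quad\alpha_j=\frac{ny_j^2}{16\pi^2},\quad\kappa_\pm=\frac{sk_\pm^2}{16\pi^2},
\end{equation}
and we abbreviate $a=a_C$. The number of couplings does not grow with $n$. All fields carry two indices, so double line counting, which we spell out under (iii), shows that the coefficients of the beta functions are polynomials in $1/n$ at fixed $M/n$, $s/n$ and $r/n$. We use a mass independent scheme, in which dimensionful parameters do not enter these functions.

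We begin the proof of (i) with the gauge couplings. From $b=\frac{11}3C_2(G)-\frac23T_{\rm Weyl}-\frac16T_{\rm real\ scalars}$ one finds
\begin{gather}
b_C=\frac{11n}3-\frac{13M}6-\frac{2r}3,\qquad b_S=\frac{11s-2M}3,\qquad b_F=\frac{11r-2n}3,\nonumber\\
b_L=\frac{11(M+2)}6-n-\frac M{12},\qquad b_R=b_L-\frac n6-\frac M6-\frac{2s}3 .
\end{gather}
Thus $\dot a_i=-2B_ia_i^2$ at one loop, where the dot is $d/dt$, $B_S=b_S/s$, and $B_i=b_i/n$ otherwise. Consider the reference point
\begin{equation}
n=\infty,\quad x\equiv\frac Mn=\frac56,\quad x'\equiv\frac Ms=\frac{11}2,\quad\frac rn=\frac{67}{24},\quad a_S=2a,\quad a_L=a_R=a_F=0 .
\label{ref}
\end{equation}
There
\begin{equation}
B_C=B_S=0,\qquad B_L=\frac{11}{24},\qquad B_R=\frac{41}{792},\qquad B_F=\frac{689}{72}.
\label{Bref}
\end{equation}
We shall find a zero of all the other one-loop beta functions at this point and show that it is nondegenerate. The actual theory will be a small deformation of it.

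For real scalars $\phi_A$, a Weyl mass matrix $m=\phi_A{\cal Y}_A$ and a vector mass matrix $m_V(\phi)$, the general one-loop equations are \cite{CEL,MV}
\begin{subequations}
\label{oneloop}
\begin{align}
16\pi^2\dot{\cal Y}_A={}&\tfrac12({\cal Y}_B{\cal Y}_B^\dagger{\cal Y}_A+{\cal Y}_A{\cal Y}_B^\dagger{\cal Y}_B)+2{\cal Y}_B{\cal Y}_A^\dagger{\cal Y}_B\nonumber\\
&+{\cal Y}_B\,{\rm Re}\Tr{\cal Y}_B^\dagger{\cal Y}_A-3\sum_ig_i^2\{C_2^i,{\cal Y}_A\},\label{genY}\\
16\pi^2\dot V_4={}&\tfrac12\Tr(V_4'')^2+\tfrac32\Tr m_V^4-\Tr(m^\dagger m)^2+16\pi^2\sum_A\gamma_A\phi_A\partial_AV_4 .\label{genV}
\end{align}
\end{subequations}
Here $16\pi^2\gamma_A=\Tr{\cal Y}_A^\dagger{\cal Y}_A-3\sum_ig_i^2C_2^i(A)$, with no sum on $A$. At the reference point
\begin{equation}
\gamma_\Phi=2(\alpha_1+\alpha_2+\alpha_3),\qquad\gamma_{\Sigma_\pm}=2\kappa_\pm,\qquad\gamma_H=-\tfrac32a .
\end{equation}
The vertex term $2{\cal Y}_B{\cal Y}_A^\dagger{\cal Y}_B$ has no free index loop and drops out at large $n$. Hence
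\begin{subequations}
\label{yuk}
\begin{align}
\dot\alpha_j&=2\alpha_j\big[2(\alpha_1+\alpha_2+\alpha_3)+x\alpha_j-3a\big],\\
\dot\kappa_\pm&=2\kappa_\pm\big[2\kappa_\pm+\tfrac12x'(\kappa_++\kappa_-)-3a_S\big].
\end{align}
\end{subequations}
We choose the zero
\begin{equation}
\alpha_1=\alpha_2=0,\qquad\alpha_3=\tfrac{18}{17}a,\qquad\kappa_+=\kappa_-=\kappa=\tfrac45a ,
\label{yukfix}
\end{equation}
with $k_+=k_->0$. The Jacobian of Eqs.~(\ref{yuk}) at this zero has eigenvalues $-\frac{30}{17}a$ (twice), $6a$, $12a$ and $\frac{16}5a$.

The three scalars now share no gauge boson and no fermion, and the $\Sigma$ and $H$ sectors each have a U($M$) symmetry. The dotted terms in Eq.~(\ref{V4}) are therefore not generated at one loop, and we set them to zero. For a potential $U\Tr(\Phi^\dagger\Phi)^2+W(\Tr\Phi^\dagger\Phi)^2$, the Hessian acts on a fluctuation $\varphi$ as
\begin{equation}
V_4''\varphi=4U(\varphi\Phi^\dagger\Phi+\Phi\Phi^\dagger\varphi+\Phi\varphi^\dagger\Phi)+4W(\Tr\Phi^\dagger\Phi)\varphi ,
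\end{equation}
apart from a term of rank one which is negligible at large $M$. To leading order this gives
\begin{equation}
\tfrac12\Tr(V_4'')^2=16MU^2\Tr(\Phi^\dagger\Phi)^2+(24U^2+32MUW+8M^2W^2)(\Tr\Phi^\dagger\Phi)^2 .
\end{equation}
The fermion loop contributes $-2ny_3^4\Tr(\Phi^\dagger\Phi)^2$, so that
\begin{subequations}
\label{quarticPhi}
\begin{align}
\dot u_\Phi&=16u_\Phi^2+8\alpha_3u_\Phi-2x\alpha_3^2,\\
\dot w_\Phi&=8w_\Phi^2+32u_\Phi w_\Phi+24u_\Phi^2+8\alpha_3w_\Phi .
\end{align}
\end{subequations}
With $\nu=\sqrt{1+2x}$, both vanish when
\begin{equation}
u_\Phi=\tfrac14(\nu-1)\alpha_3,\qquad w_\Phi^2+\nu\alpha_3w_\Phi+3u_\Phi^2=0 .
\end{equation}
At $w_\Phi=-u_\Phi$ the last quadratic equals $-\alpha_3u_\Phi<0$. It therefore has two distinct real roots, and the larger one, which we choose, satisfies
\begin{equation}
u_\Phi>0,\qquad u_\Phi+w_\Phi>0,\qquad\partial\dot w_\Phi/\partial w_\Phi>0 .
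\label{pos}
\end{equation}
The same calculation applies to $\Sigma$ with $(\alpha_3,x)$ replaced by $(\kappa,x')$, so Eq.~(\ref{pos}) holds for $\Sigma$ as well.

The equations for $H$ are those of scalar QCD, given in Eq.~(5) of Ref.~\cite{BIS}:
\begin{subequations}
\label{quarticH}
\begin{align}
\dot u_H&=4(1+x)u_H^2-6au_H+\tfrac34a^2,\\
\dot w_H&=4w_H^2+8(1+x)u_Hw_H+12xu_H^2-6aw_H+\tfrac34xa^2 .
\end{align}
\end{subequations}
At $x=5/6$ they vanish for
\begin{equation}
u_H=\tfrac3{22}\big(3-\sqrt{7/2}\big)a\approx0.154\,a,\qquad w_H=\tfrac18\Big(\sqrt{14}\,a+\sqrt{4a^2-160u_H^2}\Big).
\end{equation}
The last radicand is about $0.21a^2$, so $w_H$ is real and Eq.~(\ref{pos}) holds for $H$ too. This explains our choice of $x$. The zero is real only for $x<0.8403\ldots$ \cite{BIS}, while $B_R>0$ requires $x>154/193\approx0.798$.

Switching on $g_R$ will generate the dotted couplings in Eq.~(\ref{V4}), so we need the Jacobian on the space of all quartic invariants. By Eq.~(\ref{genV}), a perturbation $\delta V_4$ evolves through the anomalous dimensions of its four fields and through $\Tr V_4''\delta V_4''$, which contracts two of its fields with a vertex of $V_4$. Index counting leaves only a few leading terms.

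A single trace yields a single trace at leading order only when the contraction closes an index loop. This requires two neighboring fields that are joined in the same way as in a single trace vertex of $V_4$, and the result is the original monomial. As in Eqs.~(\ref{quarticPhi}) and (\ref{quarticH}), each such pair contributes $8u_\Phi$ or $8u_\Sigma$, or else $4u_H$ or $4xu_H$ for two $H$ fields joined by a color index or an Sp$(M)_R$ index. A double trace contributes at leading order only when both fields of one factor $\Tr\Phi^\dagger\Phi$, $\Tr\Sigma^2$ or $\Tr H^\dagger H$ are contracted, and it then reproduces itself. Single traces can also yield double traces, but the converse is subleading. The Jacobian is thus triangular, and its diagonal entries fall into four classes.
\begin{enumerate}
\item A single trace without $H$ has a positive entry, because all the contributions are positive.
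\item A single trace of degree two in $H,H^\dagger$ has an entry of at least $-3a+\min(4\alpha_3,4\kappa)=a/5$. This is why we took $a_S=2a$.
\item The only single traces of degree four in $H,H^\dagger$ are $\Tr X_5^2$ and $\Tr X_5X_6$. Their entries are $8(1+x)u_H-6a=-\sqrt{14}\,a$ and $8u_H-6a<0$.
\item The entry of a double trace is a sum over its two factors. Each factor $\Tr\Phi^\dagger\Phi$, $\Tr\Sigma^2$ or $\Tr H^\dagger H$ gives one half of the corresponding $\partial\dot w/\partial w$, which is positive by Eq.~(\ref{pos}). The only other factor, $\Tr\Sigma\tilde\Sigma$, gives $4\kappa>0$.
\end{enumerate}
The one-loop Yukawa equations contain no quartic couplings. Hence the combined Yukawa and quartic Jacobian has four negative eigenvalues, and all the others are positive.

We can now leave the reference point. Let $z$ be the vector of all Yukawa and quartic 't~Hooft couplings divided by $a$, and let $z_*$ be its value at the zero just found. Put $\rho_i=a_i/a$ and $d\tau=a\,dt$. At any fixed loop order the flow has the form
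\begin{subequations}
\label{flow}
\begin{align}
da/d\tau&=a\,[-2B_C+O(a)],\label{flowa}\\
d\rho_i/d\tau&=\rho_i\,[2B_C-2B_i\rho_i+O(a)],\label{flowrho}\\
dz/d\tau&=\beta^{(1)}(z,\rho)+2B_Cz+O(a),
\end{align}
\end{subequations}
where $\beta^{(1)}$ is the one-loop beta function evaluated at $a=1$. The right hand sides are smooth near the reference point. Regard $1/n$, $x$, $x'$ and $r/n$ as further variables with zero derivative. Let $\sigma$ collect $a$ and the deviations of these four variables and of the $\rho_i$ from Eq.~(\ref{ref}).

Then $(\sigma,z)=(0,z_*)$ is an equilibrium. The linearized $\sigma$ equations do not involve $z$ and have only zero eigenvalues. Split $z-z_*$ into parts $p$ and $q$ in the negative and positive spectral subspaces of the Jacobian above. The center-stable manifold theorem \cite{Kelley} states that an equilibrium of a smooth flow lies on a locally invariant $C^1$ manifold, tangent to the spectral subspace whose eigenvalues have nonpositive real part. Here this manifold is a graph $q=\Psi(\sigma,p)$ with $\Psi(0,0)=0$. On it
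\begin{equation}
dp/d\tau=A_-p+O(|\sigma|)+O(|p|^2),
\end{equation}
where $A_-$ has negative eigenvalues. Take a quadratic norm which strictly decreases under $A_-$. For small $\delta$, and then for $\epsilon\ll\delta$, the flow points inward on $|p|=\delta$ as long as each component of $\sigma$ is at most $\epsilon$ in size.

Next fix $\eta>0$ with $\eta\ll\epsilon$, and choose the integers $M,s,r$ so that
\begin{equation}
\frac Mn\to\frac56,\qquad\frac Ms\to\frac{11}2-\frac{3\eta}4,\qquad\frac rn\to\frac{67}{24}-\frac{3\eta}2 .
\end{equation}
Then $B_C\to\eta$ and $B_S\to\eta/2$, while $B_L,B_R,B_F$ stay close to the positive values (\ref{Bref}). Finally take $a_0\ll\eta\epsilon$ and $n$ large. We claim that a trajectory on the manifold cannot leave the region
\begin{equation}
0<a\le a_0,\qquad|\rho_S-2|\le\epsilon,\qquad0<\rho_L,\rho_R,\rho_F\le\epsilon,\qquad|p|\le\delta .
\label{region}
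\end{equation}
The boundary $|p|=\delta$ has been dealt with. At $\rho_S=2\pm\epsilon$ the bracket in Eq.~(\ref{flowrho}) is $\mp\eta\epsilon$ up to smaller terms. At $\rho_i=\epsilon$, with $i=L,R,F$, it is close to $2\eta-2B_i\epsilon<0$. The planes $\rho_i=0$ and $a=0$ are invariant and cannot be crossed. Lastly, Eq.~(\ref{flowa}) gives $da/d\tau\le-\eta a$, which proves the claim.

In terms of $t$ the last inequality reads $\dot a\le-\eta a^2$. Since $z$ and the $\rho_i$ stay bounded, Eq.~(\ref{main}) follows. The initial values of $a$, $\rho_i$ and $p$ can be chosen anywhere in the region (\ref{region}), and we take them independent of $n$. The continuity of $\Psi$ then gives the convergence of the running couplings as $n\to\infty$. This proves (i).

We may also prescribe small positive initial values of $\alpha_1/a$ and $\alpha_2/a$, and we do so. Their linearized equations close on themselves with a negative eigenvalue, so they vanish on the $q$ subspace and can serve as two of the coordinates $p$.

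We turn to (ii). The flow has fixed most of the quartic couplings, but the terms of lower dimension in $V$ are still at our disposal. By Eq.~(\ref{X}) we can write
\begin{equation}
V_4=\frac{16\pi^2a}M{\cal Q}(X),\qquad{\cal Q}(X)={\rm Re}\sum_{i,l}\Big[c_{il}\Tr X_i^\dagger X_l+\frac{d_{il}}M\Tr X_i^\dagger\Tr X_l\Big],
\end{equation}
with real symmetric $7\times7$ matrices $c$ and $d$. Separating the traces shows that $\cal Q$ is positive definite on seven {\it arbitrary\/} matrices if $c$ and $c+d$ are positive definite.

At $z_*$, share the $\Sigma$ terms equally between $X_1$ and $X_2$, and the $H$ terms equally between $X_5$ and $X_6$. By Eq.~(\ref{pos}), $c$ and $c+d$ are then diagonal and positive, except for zeros in the places of $X_3$ and $X_4$. These zeros are lifted by adding a small positive multiple of
\begin{equation}
|X_3|^2+|X_4|^2-2\,{\rm Re}\Tr X_1^\dagger X_2 ,
\end{equation}
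which vanishes identically on the matrices (\ref{X}). Positivity is an open condition. For small $\delta$ and $\epsilon$ we therefore have
\begin{equation}
{\cal Q}(E)\ge c_0\sum_i|E_i|^2
\label{Qpos}
\end{equation}
for all matrices $E_i$, throughout the region (\ref{region}), with $c_0>0$ independent of $n$. In particular $V_4$ is positive at every scale above $\mu_0$.

Now evaluate all couplings at $\mu_0$. Put $f=\mu_0/g_C$, which is of order $n^{1/2}$, and define the field dependent matrices
\begin{equation}
P=\frac\Sigma f+\frac1M,\qquad\Pi=1-P-\tilde P ,
\end{equation}
and
\begin{gather}
E_1=f^2(P^2-P),\qquad E_2=\tilde E_1,\qquad E_3=f^2P\tilde P,\qquad E_4=f^2\tilde PP,\nonumber\\
E_5=H^\dagger H-f^2P,\qquad E_6=\tilde E_5,\qquad E_7=\Phi^\dagger\Phi-f^2\Pi .
\end{gather}
Each $E_i$ differs from $X_i$ by terms of degree at most one in the fields. We also need the cubic polynomial
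\begin{align}
K(H,P)&=\Tr H^\dagger H(1-P)+f^2\Tr(P^3-P^2)\nonumber\\
&=|H(1-P)|^2-\Tr(H^\dagger H-f^2P)(P^2-P).
\label{K}
\end{align}
Our potential is
\begin{equation}
V=\frac{16\pi^2a}M\big[{\cal Q}(E)+c_0f^2K(H,P)\big].
\label{V}
\end{equation}
It is gauge invariant and its quartic part is exactly $V_4$. From Eqs.~(\ref{Qpos}) and (\ref{K}), together with $|\Tr E_5E_1|\le\frac12\sum_i|E_i|^2$, we get
\begin{equation}
V\ge\frac{16\pi^2ac_0}M\Big[\frac12\sum_i|E_i|^2+f^2|H(1-P)|^2\Big]\ge0 .
\label{Vbound}
\end{equation}

At a zero of $V$ all the $E_i$ vanish. Then $P$ is a projector, and $\Tr P=1$ gives $P={\bf e}{\bf e}^\dagger$ for a unit vector $\bf e$. The matrix $\tilde P$ projects onto ${\bf e}'=J{\bf e}^*$, which is orthogonal to $\bf e$, so $\Pi$ is a projector of rank $M-2$. The conditions $E_5=E_7=0$ give
\begin{equation}
H=f\xi{\bf e}^\dagger,\qquad\Phi=f\,\Omega\,\Pi ,
\label{vac}
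\end{equation}
with a unit vector $\xi$ and a matrix $\Omega\in{\rm Sp}(M)$. Conversely, every such configuration has $V=0$. Since Sp($M$) and SU($n$) act transitively on unit vectors, and Sp$(M)_L$ can be used to set $\Omega=1$, the global minima form a single gauge orbit.

The unbroken group is, locally,
\begin{equation}
{\rm SU}(N_c)\times{\rm SU}(2)_L\times{\rm U}(1)_Y\times\big[{\rm Sp}(M-2)\times{\rm SU}(s)\times{\rm SU}(r)\big].
\label{unbroken}
\end{equation}
Color acts on the vectors orthogonal to $\xi$. The group SU(2)$_L$ is the part of Sp$(M)_L$ acting on the range of $1-\Pi$, and Sp($M-2$) is diagonal in the two symplectic groups. Taking $\xi$ as the last basis vector, the hypercharge is the sum of the SU($n$) and Sp$(M)_R$ generators
\begin{equation}
T_C={\rm diag}\Big(\frac1{2N_c},\dots,\frac1{2N_c},-\frac12\Big),\qquad T_R=\tfrac12(\tilde P-P).
\end{equation}

The components of $\psi_j$ and $\psi_j^c$ in the range of $\Pi$ pair up with masses $y_jf=\mu_0\sqrt{\alpha_j/a}$. We take $m_\chi$ and $m_\omega$ to be sufficiently large fixed multiples of $\mu_0$. The remaining fermions are neutral under the bracket in Eq.~(\ref{unbroken}). They form three copies of
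\begin{equation}
(N_c,2)_{\frac1{2N_c}}+(\bar N_c,1)_{-\frac1{2N_c}-\frac12}+(\bar N_c,1)_{-\frac1{2N_c}+\frac12}+(1,2)_{-\frac12}+(1,1)_1+(1,1)_0 .
\end{equation}
These are the quarks and leptons, and $Q=e(T_3+Y)$ reproduces Eq.~(\ref{charges}).

For the scalar masses, consider a fluctuation about the vacuum. Infinitesimal Sp$(M)_R$, SU($n$) and Sp$(M)_L$ transformations, applied in this order, allow us to assume that
\begin{equation}
[P,\delta P]=0,\qquad\delta H\,{\bf e}\in\mathbb R\,\xi,\qquad(1-\Pi)\delta\Phi\,\Pi=0,\qquad\Pi\,\delta\Phi\,\Pi\hbox{ is Hermitian}.
\label{gauge}
\end{equation}
To first order, $E_1$ equals $\pm f^2\delta P$ on the two diagonal blocks, and so it determines $\delta\Sigma$. Then $E_5$ determines $\delta H\,{\bf e}$, and $E_7$ determines $\Pi\,\delta\Phi$. The last term of Eq.~(\ref{Vbound}) controls the rest of $\delta H$. None of these steps involves a factor depending on $n$, other than $f$. Hence all these modes have squared masses bounded below by a fixed multiple of $16\pi^2af^2/M=\mu_0^2/x$. The explicit form (\ref{V}) gives an upper bound of the same kind.

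The three steps leading to Eq.~(\ref{gauge}) also show that a unit generator orthogonal to the unbroken algebra moves the vacuum by an amount of order $f$. The heavy gauge bosons thus have masses of order $g_if$, again independent of $n$.

The only scalar left over is the $2\times2$ block $h=(1-\Pi)\delta\Phi(1-\Pi)$. It has four real components and forms one Higgs doublet. It contributes $h^\dagger h$ to $E_7$. The trace of this term can be cancelled only by diagonal entries of $\delta P$, which in turn contribute to $E_1$. The Higgs quartic coupling is therefore positive, and of order $1/n$, after the heavy fields are eliminated.

To break the electroweak symmetry, add $-\zeta f^2K(\Phi,\Pi)$ inside the bracket of Eq.~(\ref{V}), with a small fixed $\zeta>0$. By Eq.~(\ref{K}) this produces no tadpole and gives $h$ a negative squared mass of order $\zeta\mu_0^2$. Then $|h|^2\sim\zeta f^2$, and the $W$, $Z$, Higgs, quark and lepton masses are all of order $N_c^0$.

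The tree level matching conditions for the gauge couplings are
\begin{equation}
g_3=g_C,\qquad g_2=g_L,\qquad\frac1{g_Y^2}=\frac{2\Tr T_R^2}{g_R^2}+\frac{2\Tr T_C^2}{g_C^2}=\frac1{g_R^2}+\frac{N_c+1}{2N_cg_C^2}.
\label{match}
\end{equation}
It follows that
\begin{equation}
g_3^2N_c\to16\pi^2a,\qquad g_2^2N_c\to16\pi^2a\rho_L,\qquad e^2N_c\to\frac{16\pi^2a}{\rho_L^{-1}+\rho_R^{-1}+\frac12}.
\end{equation}
This is the scaling (\ref{CYscaling}), and the three constants range over an open set. The proof of (ii) is complete.

It remains to check that the many new fields do not upset the counting rules. Rescale every field by $n^{1/2}$. The action becomes $n$ times a sum of single traces, plus a sum of double traces, with bounded coefficients. The vacuum values become of order one. This form survives the shift to the vacuum, because a trace containing no fluctuating field is at most of order $n$. A double trace vertex can be drawn as two single trace vertices joined by a link of weight $n^{-2}$. The subtractions which make a field traceless have the same form.

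Divide the values of each index into large and small sets. The large sets have $N_c$, $M-2$, $s$ or $r$ elements. The small ones consist of $\xi$, $\bf e$, ${\bf e}'$ and the two SU(2)$_L$ directions. A single trace vertex gives a factor $n$, a propagator $1/n$, a large index loop $n$, and a small index loop a factor of order one. Suppose that a connected vacuum graph consists of $\ell$ double line surfaces. Each has Euler characteristic at most two, and they are joined by at least $\ell-1$ links. If the graph has $L$ small index loops, it is at most of order
\begin{equation}
n^{2\ell-2(\ell-1)-L}=n^{2-L}.
\label{count}
\end{equation}
Applied in the symmetric phase, the same argument shows that renormalization preserves the form of the action. This is the property of the beta functions used earlier.

Now add a source term $n{\cal J}{\cal O}$, where $\cal O$ is a color singlet quark bilinear or the field of a lepton, an electroweak gauge boson or the Higgs boson. Each is a single trace containing a small index. For the photon and $Z$ this uses tracelessness, by which the $T_C$ component of the SU($n$) gauge field is proportional to $\xi^\dagger A_\mu\xi$. Every graph with a source therefore has $L\ge1$ and is at most of order $n$. Connected $k$ point functions of the $\cal O$ are thus at most of order $n^{1-k}$. The two point functions attain this order already in the free theory, so the normalized operators are $n^{1/2}{\cal O}$, and their connected functions obey
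\begin{equation}
{\cal A}_k=O(N_c^{1-k/2}).
\end{equation}
For example, $\rho$--$\gamma$ mixing is at most of order $N_c^0$ and the $\pi^0\to2\gamma$ amplitude at most of order $N_c^{-1/2}$.

For baryons, take a connected graph with $m$ incoming and $m$ outgoing canonically normalized quarks, and $k$ of the normalized operators above. Close each of its $m$ open color lines on itself with a bilinear source. This multiplies the graph by $N_c^m$, and by Eq.~(\ref{count}) the result is at most of order $N_c^{1-k/2}$. The original graph is therefore at most of order $N_c^{1-m-k/2}$. There are of order $N_c^m$ ways to pick the quarks in a baryon, which gives Witten's rule $N_c^{1-k/2}$. This proves (iii). As in Refs.~\cite{tHooft,Witten,CY}, reading these results as statements about hadrons presupposes confinement and, for baryons, the Hartree picture.

The scope of the construction should be stated. It is perturbative, in the same sense as asymptotic freedom in QCD, and we have not estimated the smallest $N_c$ for which it works. The vacuum was determined classically, at a scale where all 't~Hooft couplings are arbitrarily weak. As usual, the Higgs mass must be retuned when loops are included. The flavor sector is not meant to be realistic. The couplings $y_1$ and $y_2$ are free but $y_3$ is tied to $g_3$, there is no generation mixing, and the four Yukawa couplings of a generation are equal at the matching scale. The three extra Yang--Mills theories communicate with the standard model only through operators suppressed by the heavy masses.

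We close with the weak mixing angle, which Ref.~\cite{CY} left undetermined. Equation~(\ref{match}) gives
\begin{equation}
\tan^2\theta_W\to\frac{\rho_R}{\rho_L(1+\rho_R/2)}
\end{equation}
at the scale $\mu_0$. Since $\rho_L$ and $\rho_R$ can be chosen independently in the region (\ref{region}), every value $0<\sin^2\theta_W<1$ occurs. The requirement that the large $N_c$ limit exist at arbitrarily short distances therefore places no restriction on $\theta_W$.

\end{document}
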